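\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Completely scrambled systems are universal for zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dynamical system is a factor of a completely scrambled system if and only if it is proximal and has zero entropy. For homeomorphisms of finite-dimensional spaces the extension can be taken almost one-to-one and isomorphic for every invariant measure. We also prove that a nontrivial ergodic system has a completely scrambled model if and only if it is nonatomic and has zero entropy, and that the model can be a mixing homeomorphism of the Cantor set. If pairs may be Li-Yorke in either direction of time, the restriction on entropy disappears.
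\end{abstract}
\maketitle

\section{Introduction}
Since the work of Li and Yorke \cite{LY}, chaos has been described in terms of orbits which keep coming together and moving apart. Given a continuous map $T$ of a compact metric space $(X,d)$, points $x_1,\dots,x_r$ with $r\geq 2$ form a \textit{Li-Yorke tuple} if
\begin{equation}\label{eq:LY}
\liminf_{t\to\infty}\max_{i\neq j}d(T^tx_i,T^tx_j)=0
\quad\text{and}\quad
\limsup_{t\to\infty}\min_{i\neq j}d(T^tx_i,T^tx_j)>0.
\end{equation}
For $r=2$ these are the Li-Yorke pairs; longer tuples were introduced by Xiong \cite{Xiong}. A system with more than one point is \textit{completely scrambled} if all pairs of distinct points are Li-Yorke. It is \textit{completely scrambled of all orders} if the same holds for all tuples of distinct points.

The first compact completely scrambled systems were found by Huang and Ye \cite{HY}. Fory\'s, Huang, Li and Oprocha \cite{FHLO} obtained weakly mixing examples, Shimomura \cite{Shim} a transitive example on the Cantor set, and Boro\'nski, Kupka and Oprocha \cite{BKO} a mixing one. All of these are constructions of particular systems. About the class as a whole two basic facts are known (see \cite{BHS} for a broader discussion). Its members are proximal by definition, and they have zero entropy by a theorem of Blanchard, Host and Ruette \cite{BHR}. We ask whether anything else is forced.

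\begin{que}\label{que:1}
Which dynamical systems are factors of completely scrambled systems, and which ergodic systems have completely scrambled models?
\end{que}

We answer both parts in Section~\ref{sec:app}. The main step is to show that a proximal system of zero entropy can be made completely scrambled by a change that is negligible for both category and measure. We call an extension \textit{thin} if it is almost one-to-one, and injective outside a set which is null for all invariant measures. The small boundary property, recalled in Section~\ref{sec:sbp}, holds automatically in the statements below when $X$ is finite-dimensional.

\begin{thm}\label{thm:ext}
Let $(X,T)$ be a proximal homeomorphism with more than one point, zero entropy and the small boundary property. Then it has a zero-dimensional thin extension which is completely scrambled of all orders.
\end{thm}

Thin extensions preserve mixing. As an illustration, take the subshift of all $0$-$1$ sequences with at most $\sqrt n$ ones in each block of length $n$. Its only invariant measure sits on the zero sequence, so it is proximal and has zero entropy. It is mixing, because two admissible words can be joined by any sufficiently long block of zeros. Theorem~\ref{thm:ext} turns it into a mixing completely scrambled homeomorphism of the Cantor set, which recovers the main theorem of \cite{BKO}. For arbitrary spaces we obtain the following characterization.

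\begin{thm}\label{thm:factor}
A dynamical system $(X,T)$ is a factor of a completely scrambled system if and only if it is proximal and has zero entropy. If in addition $T$ is onto, the extension can be chosen to be a homeomorphism of the Cantor set which is completely scrambled of all orders, and which is transitive, weakly mixing or mixing whenever $T$ is.
\end{thm}

On the level of invariant measures, proximality leaves no trace except for one point mass.

\begin{thm}\label{thm:measures}
Let $(X,T)$ be a homeomorphism with no periodic points, zero entropy and the small boundary property. There are a mixing homeomorphism $(Y,S)$ of the Cantor set, completely scrambled of all orders, and an equivariant Borel injection $\psi\colon X_0\to Y$ with the following properties. The invariant Borel set $X_0\subset X$ has measure one for all invariant measures, and $\psi_*$ is a bijection from the invariant measures of $X$ onto the nonatomic invariant measures of $Y$. All the latter have full support.
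\end{thm}

\begin{cor}\label{cor:model}
A nontrivial ergodic automorphism of a standard probability space is isomorphic to an invariant measure of a completely scrambled system if and only if it is nonatomic and has zero entropy. In that case the system can be chosen to be a mixing homeomorphism of the Cantor set, completely scrambled of all orders, on which the measure has full support and is the only ergodic measure besides the point mass at the fixed point.
\end{cor}

For example, the time-one map of a horocycle flow yields a completely scrambled homeomorphism with a fully supported measure that is mixing of all orders \cite{Marcus}. To our knowledge no completely scrambled system with a nontrivial mixing measure was known.

The entropy restriction comes from looking only forward in time. Call a homeomorphism \textit{bilaterally scrambled} if every pair of distinct points is Li-Yorke for $T$ or for $T^{-1}$. Lin and Ye \cite{LinYe} constructed such a homeomorphism with positive entropy, answering a question from \cite{LiYe}. In fact every nonatomic ergodic automorphism, including every Bernoulli shift, has a model of this kind.

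\begin{thm}\label{thm:bilateral}
Theorems~\ref{thm:ext} and \ref{thm:measures} and the existence part of Corollary~\ref{cor:model} hold with no assumption on entropy, if ``completely scrambled (of all orders)'' is replaced by ``bilaterally scrambled''.
\end{thm}

The closest earlier result is due to Downarowicz and Lacroix \cite{DL}: every system of zero entropy is a factor of a system without asymptotic pairs. From them we take the idea of recording the past in the future at infinitely many scales, and then passing to an inverse limit. Their construction uses an odometer as a clock, and an odometer factor rules out both proximality and weak mixing. Here the clock is read from the system itself, and the record is so sparse that it creates no new measures or minimal sets. A random code lets us separate whole tuples at once. Related uses of zero entropy appear in the work of Weiss \cite{Weiss} and Hochman \cite{Hochman}, and the check sums behind Theorem~\ref{thm:bilateral} are in the spirit of \cite{OW}. Lian, Shao and Ye \cite{LSY} proved that every nonperiodic ergodic system has a weakly mixing proximal model. In Section~\ref{sec:prox} we strengthen their theorem by obtaining mixing and controlling all invariant measures.

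\section{Preliminaries}
Throughout, a \textit{dynamical system} $(X,T)$ is a continuous map $T$ of a nonempty compact metric space $X$, and $h(T)$ is its topological entropy. Invariant measures are Borel probability measures. A Borel set is \textit{full} if it has measure one for every invariant measure. An \textit{orbit segment of length $n$} is a sequence $x,Tx,\dots,T^{n-1}x$. Intervals of times are intervals in $\Z$.

\subsection{Proximality and chaos}
For nonempty open sets $U,V$ put $N(U,V)=\{t>0: U\cap T^{-t}V\neq\emptyset\}$. The system is \textit{transitive} if all these sets are nonempty (they are then infinite), and \textit{mixing} if they all contain every large integer. It is \textit{weakly mixing} if $T\times T$ is transitive.

A pair $x,y$ is \textit{proximal} if $\liminf_{t\to\infty} d(T^tx,T^ty)=0$ and \textit{asymptotic} if this distance tends to zero. A system is \textit{proximal} if all its pairs are. This happens exactly when there is a fixed point $p$ such that $\{p\}$ is the only minimal set \cite{AK}. Then $\{(p,\dots,p)\}$ is the only minimal set in $X^r$, so every tuple satisfies the first condition in \eqref{eq:LY}. The same characterization shows that proximality passes to factors, to inverse limits, and from a homeomorphism to its inverse.

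By \cite{BHR}, every system with positive entropy has an asymptotic pair of distinct points.

\subsection{Thin extensions}
\begin{defn}
A factor map $\pi\colon (Y,S)\to(X,T)$ between homeomorphisms is thin if
\begin{enumerate}
\item[(T1)] every nonempty open subset of $Y$ contains $\pi^{-1}(U)$ for some nonempty open $U\subset X$;
\item[(T2)] $\pi$ is injective on a full subset of $Y$.
\end{enumerate}
\end{defn}
Condition (T1) is the usual almost one-to-one property: it is equivalent to density of the set of $y\in Y$ with $\pi^{-1}(\pi (y))=\{y\}$.

\begin{lem}\label{lem:thin}
Let $\pi\colon (Y,S)\to(X,T)$ be thin.
\begin{enumerate}[(i)]
\item The map $\pi$ is a Borel isomorphism between invariant full subsets of $Y$ and $X$. Hence $\pi_*$ is a bijection on invariant measures, and $h(S)=h(T)$.
\item Transitivity, weak mixing, mixing, absence of isolated points and full support of an invariant measure all lift from $X$ to $Y$.
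\end{enumerate}
Moreover, compositions of thin maps are thin, and the inverse limit of a sequence of thin maps $X_1\leftarrow X_2\leftarrow\cdots$ is a thin extension of $X_1$.
\end{lem}
\begin{proof}
Intersecting the set in (T2) with all its translates, we may take it invariant. By the Lusin--Souslin theorem its image is Borel and the inverse map is Borel. The image is full because every invariant measure of $X$ lifts to $Y$. The variational principle completes (i). Part (ii) is immediate from (T1), which also holds for $\pi\times\pi$.

Condition (T1) passes to compositions. It passes to inverse limits because preimages of open subsets of the spaces $X_k$ form a base. For (T2), in both cases, intersect the preimages of the full sets on which the individual maps are injective.
\end{proof}

\subsection{Small boundaries and markers}\label{sec:sbp}
A homeomorphism has the \textit{small boundary property} if the space has a base of open sets whose boundaries are null for all invariant measures. This holds if the space is finite-dimensional and there are finitely many periodic points \cite{Kulesza,Lin95}. It also holds if the system has finite entropy and an infinite minimal factor \cite{Lin99}. The next lemma is standard.

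\begin{lem}\label{lem:sbp}
A homeomorphism $(X,T)$ with the small boundary property has a zero-dimensional thin extension. This extension is proximal if $X$ is, and has no periodic points if $X$ has none.
\end{lem}
\begin{proof}
Let $U_1,U_2,\dots$ be a base as in the definition. The set $G$ of points whose two-sided orbit avoids every $\partial U_j$ is residual and full. Let $Y$ be the closure of
$$\big\{\big(x,(1_{U_j}(T^tx))_{j\geq1,\,t\in\Z}\big): x\in G\big\},$$
with $T$ acting on the first coordinate and the shift on the second. The fibers over $G$ are singletons, so $Y\to X$ is thin. If $x\neq x'$, some $U_j$ contains $x$ while $x'\notin\overline{U_j}$. Hence the second coordinate determines the first, and $Y$ is zero-dimensional. A fixed point of $X$ lies in $G$, since it carries an invariant measure, so it has a single preimage. This gives the claim on proximality, and the last claim is clear.
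\end{proof}

We also need Krieger's marker lemma \cite{Krieger}.

\begin{lem}\label{lem:marker}
Let $(X,T)$ be a zero-dimensional homeomorphism, let $K$ be a clopen set without periodic points, and let $L\geq 1$. There is a clopen set $F\subset K$ such that $F\cap T^iF=\emptyset$ for $0<i<L$ and $K\subset\bigcup_{|i|<L}T^iF$.
\end{lem}
\begin{proof}
Cover $K$ by clopen sets $U_1,\dots,U_s\subset K$, each disjoint from its first $L-1$ images. Put $F_0=\emptyset$ and $F_{j}=F_{j-1}\cup\big(U_{j}\setminus\bigcup_{|i|<L}T^iF_{j-1}\big)$, and take $F=F_s$.
\end{proof}

\section{A special extension}\label{sec:ext}
In this section $(X,T)$ is a zero-dimensional homeomorphism with at most one periodic point. If there is one, it is fixed and we call it $p$. Accordingly let $P=\{p\}$ or $P=\emptyset$. Fix clopen sets $K_1\subset K_2\subset\cdots$ with union $X\setminus P$.

\subsection{Construction of the extension $(X',T')$}
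\begin{defn}
Let $r\geq2$. For $n\geq 1$ let $\lambda_n\colon X\to\{0,\dots,r\}$ be continuous, with $C_n=\{\lambda_n\neq0\}$ disjoint from $P$. Put
$$D_n=\bigcup_{m<n}\ \bigcup_{|j|\leq m}T^jC_m .$$
The sequence $(\lambda_n)$ is sparse if for every $n$
\begin{enumerate}
\item[(A)] $C_n\cap D_n=\emptyset$;
\item[(B)] every orbit segment of length $n$ visits $C_n$ at most $r$ times.
\end{enumerate}
\end{defn}

Given a sparse sequence, put $\lambda=\sum_n\lambda_n$; by (A) at most one term is nonzero at any point. The function $\lambda$ is locally constant outside the boundary of the open set $\bigcup_nC_n$. Let $G$ be the residual set of points whose two-sided orbit avoids this boundary. Define
$$X'=\overline{\big\{\big(x,(\lambda(T^tx))_{t\in\Z}\big):x\in G\big\}}\subset X\times\{0,\dots,r\}^\Z,$$
and let $T'$ act by $T$ on the first coordinate and by the shift on the second.

\begin{lem}\label{lem:assembly}
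Every $(x,y)\in X'$ satisfies
\begin{enumerate}[(i)]
\item $y_t=\lambda(T^tx)$ whenever $\lambda(T^tx)\neq0$;
\item $y_t=\lambda(T^tx)$ for all but at most $r$ values of $t$.
\end{enumerate}
The projection $X'\to X$ is a thin factor map. The system $X'$ is zero-dimensional, has at most one periodic point, and is proximal if $X$ is.
\end{lem}
\begin{proof}
Part (i) holds because $\lambda$ is locally constant on $\bigcup_n C_n$.

For (ii), observe first that an orbit segment of length $k$ visits $\bigcup_{n\geq k}C_n$ at most $r$ times. Indeed, by (A) it cannot visit both $C_m$ and $C_n$ with $k\leq m<n$, so (B) applies. Now suppose that the equality in (ii) fails at times $t_0<\dots<t_r$. By (i) we have $\lambda(T^{t_j}x)=0\neq y_{t_j}$ for all $j$. Take $k>t_r-t_0$. The set $C_1\cup\dots\cup C_{k-1}$ is closed, so there is $x'\in G$ near $x$ such that, for all $j$, the point $T^{t_j}x'$ lies outside this set and $\lambda(T^{t_j}x')=y_{t_j}$. This gives $r+1$ visits to $\bigcup_{n\geq k}C_n$, a contradiction.

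The projection is onto since $G$ is dense. The fibers over $G$ are singletons and their union is dense, which gives (T1). By (ii), each orbit visits the Borel set $\{(x,y):y_0\neq\lambda(x)\}$ at most $r$ times, so this set is null for every invariant measure. Hence the set where $y_t=\lambda(T^tx)$ for all $t$ is full, which gives (T2).

Finally, if $(p,y)\in X'$ then $y$ has finitely many nonzero entries. So the only minimal set over $p$ is the fixed point $(p,0)$, and the remaining claims follow.
\end{proof}

\subsection{Separating tuples}
The next lemma produces one term of a sparse sequence. It is the only step of the construction that depends on zero entropy.

\begin{lem}\label{lem:random}
Suppose that $h(T)=0$. Let $\alpha$ be a continuous map from $X$ to a finite set, let $r\geq 2$ and $M\geq1$, and let $K\subset X\setminus P$ be clopen. Let $D$ be a clopen set such that, for all large $L$, every orbit segment of length $L$ visits $D$ at most $L/(2r)$ times. Then there is a continuous $\eta\colon X\to\{0,\dots,r\}$ such that
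\begin{enumerate}[(a)]
\item $\eta=0$ on $D\cup P$;
\item every orbit segment of length $M$ visits $\{\eta\neq0\}$ at most $r$ times;
\item if $1\leq s\leq r$ and $x_1,\dots,x_s\in K$ have pairwise distinct values $\alpha(x_i)$, then there is $t\geq M$ with $\eta(T^tx_i)=i$ for $i=1,\dots,s$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a large $L\geq 12M$, and let $F$ be given by Lemma~\ref{lem:marker} for $K$ and $L$. Let $\tau(x)$ be the least $j\in[0,3L)$ with $T^{-j}x\in F$, and put $\tau(x)=\infty$ if there is none. The \textit{state} of $x$ is
$$\sigma(x)=\big(\tau(x),\ \alpha(T^{-2L}x),\dots,\alpha(T^{-1}x),\alpha(x)\big).$$
This is a continuous map onto a finite set $\Sigma$. Put $I=[L,2L)$. We need two observations.
\begin{enumerate}
\item[(S1)] If $x\in K$, then $\tau(T^tx)<\infty$ for $t\in I$, and the states $\sigma(T^tx)$, $t\in I$, are pairwise distinct.
\item[(S2)] If $\alpha(x)\neq\alpha(x')$ and $t\in I$, then $\sigma(T^tx)\neq\sigma(T^tx')$.
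\end{enumerate}
Finiteness in (S1) holds because $T^ix\in F$ for some $|i|<L$. Equal finite values of $\tau$ at two times in $I$ would give two visits to $F$ less than $L$ apart, which proves the rest of (S1). For (S2), note that $\sigma(T^tx)$ displays $\alpha(x)$ in a position depending only on $t$.

The \textit{record} of $x\in K$ is the sequence $(\sigma(T^tx),1_D(T^tx))_{t\in I}$. It is determined by the $(\alpha,1_D)$-name of $x$ on $[-L,2L)$, together with the times in $(-2L,2L)$ at which $x$ visits $F$. There are at most four such times. So the number of records is at most $(4L)^4N_{3L}$, where $N_n$ is the number of $(\alpha,1_D)$-names of length $n$. Since $h(T)=0$ and $\alpha,D$ do not depend on $L$, the number of records is $e^{o(L)}$.

Given a labeling $\chi\colon\Sigma\to\{0,\dots,r\}$, put $\eta(x)=\chi(\sigma(x))$ if
$$\tau(x)<\infty,\qquad x\notin D,\qquad \#\{j\in[-M,M]:\chi(\sigma(T^jx))\neq0\}\leq r,$$
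and put $\eta(x)=0$ otherwise. For every $\chi$ this function is continuous. It satisfies (a) by the first two conditions, since $p\notin F$, and (b) by the third. We choose the values of $\chi$ independently and uniformly at random, and show that (c) holds with positive probability.

Fix $x_1,\dots,x_s$ as in (c). Call a time $t$ \textit{free} if $[t-M,t+M]\subset I$ and $T^tx_i\notin D$ for all $i$. There are at least $L/2-2M\geq L/3$ free times. For a free time $t$ let
$$\Sigma_t=\{\sigma(T^{t+j}x_i): |j|\leq M,\ 1\leq i\leq s\}.$$
This set has at most $Q=r(2M+1)$ elements. Let $A_t$ be the event that $\chi(\sigma(T^tx_i))=i$ for all $i$, and that $\chi=0$ on the other elements of $\Sigma_t$. By (S2) these requirements are consistent, so $A_t$ has probability at least $(r+1)^{-Q}$. Suppose that $A_t$ occurs. By (S1), each $x_i$ passes through each of the $s$ states with nonzero label at most once during $[t-M,t+M]$. Hence $\eta(T^tx_i)=i$ for all $i$.

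By (S1) again, a given state belongs to $\Sigma_t$ for at most $Q$ free times $t$. So each $\Sigma_t$ meets $\Sigma_{t'}$ for at most $Q^2$ free times $t'$, including $t$ itself. We can therefore select at least $L/(3Q^2)$ free times whose sets $\Sigma_t$ are pairwise disjoint. The corresponding events are independent. Thus the probability that no $A_t$ occurs is at most $e^{-cL}$, where $c=(r+1)^{-Q}/(3Q^2)$ does not depend on $L$.

The free times and the events $A_t$ depend only on the records of $x_1,\dots,x_s$, and there are $e^{o(L)}$ tuples of at most $r$ records. So (c) fails with probability at most $e^{o(L)-cL}$, which is less than $1$ for large $L$.
\end{proof}

\begin{lem}\label{lem:tuples}
Suppose that $h(T)=0$. Let $\alpha$ be a continuous map from $X$ to a finite set, and let $r\geq2$. There is a sparse sequence whose extension $X'$ has the following property. If $2\leq s\leq r$ and $(x_1,y^1),\dots,(x_s,y^s)\in X'$ have pairwise distinct values $\alpha(x_i)$, then $y^1_t,\dots,y^s_t$ are pairwise distinct for infinitely many $t>0$.
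\end{lem}
\begin{proof}
Put $M_n=4r^2(2n+1)2^n$. Define $\lambda_n$ recursively as the function given by Lemma~\ref{lem:random} for $K=K_n$, $D=D_n$ and $M=M_n$. This is legitimate: by (b) for the earlier terms, an orbit segment of length $L\geq M_n$ visits $D_n$ at most
$$\sum_{m<n}(2m+1)\frac{2rL}{M_m}\leq\frac{L}{2r}$$
times. By (a) and (b) the sequence is sparse.

Suppose first that no $x_i$ equals $p$. Then all $x_i$ lie in $K_n$ for large $n$. For each such $n$, property (c) and Lemma~\ref{lem:assembly}(i) give $t\geq M_n$ with $y^i_t=i$ for all $i$. Otherwise exactly one of the points, say $x_s$, equals $p$. We apply the same argument to $x_1,\dots,x_{s-1}$, and note that $y^s_t=0$ for all large $t$ by Lemma~\ref{lem:assembly}(ii).
\end{proof}

\subsection{Separating pairs without the entropy assumption}
To detect finitely many discrepancies between two names, a check sum can replace the full record of the past.

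\begin{lem}\label{lem:checksum}
Suppose that $(X,T)$ is proximal, and let $\alpha$ be a continuous map from $X$ to a finite set. There is a sparse sequence with $r=2$ whose extension $X'$ has the following property. If $(x,y),(x',y')\in X'$ and the set
$$J=\{t\in\Z:\alpha(T^tx)\neq\alpha(T^tx')\}$$
is finite and nonempty, then $y_t\neq y'_t$ for infinitely many $t>0$.
\end{lem}
\begin{proof}
We may assume that $\alpha$ takes values in a finite cyclic group $H$. For $n\geq1$ and $v\in H^n$ choose pairwise distinct positive integers $g(n,v)$ such that $g(n,v)<g(n',v')$ whenever $n<n'$. Put $\Gamma_n=\max_vg(n,v)$.

Suppose that $\lambda_m$ has been defined for $m<n$. The set
$$V=\{x:T^jx\notin D_n\text{ for }0\leq j\leq \Gamma_n\}$$
is a clopen neighborhood of $p$. By proximality and compactness there is $b$ such that every point visits $V$ at some time in $[0,b]$. Put $L=\Gamma_n+n$, and let $F_n$ be given by Lemma~\ref{lem:marker} for $L$ and the set
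$$V\cap\bigcup_{j=0}^bT^{L+n+j}K_n .$$
Every $x\in K_n$ then visits $F_n$ at some time $t$ with $n<t<2L+n+b$. Put $R_n=2L+2n+b$, so that $[t-R_n,t]\supset[-n,n]$ for such $t$. Define $v_n\colon X\to H^n$ by
$$v_n(x)_i=\sum_{0\leq j\leq R_n,\ j\equiv i \ (\mathrm{mod}\ n)}\alpha(T^{-j}x).$$
Let $\lambda_n$ be $1$ on $F_n$, let it be $2$ on the clopen set $F_n'=\{T^{g(n,v_n(x))}x:x\in F_n\}$, and let it be $0$ elsewhere. The two sets are disjoint since $\Gamma_n<L$, and neither contains $p$. Condition (A) holds since $F_n\subset V$. Condition (B) holds since an orbit segment of length $n$ visits each of $F_n$ and $F_n'$ at most once.

To each visit $T^tx\in F_n$ associate the interval $[t,t+g(n,v_n(T^tx))]$, which we say has level $n$. For a given $x$ these intervals are pairwise disjoint. Within one level this follows from $L>\Gamma_n$. An interval of higher level is longer than one of lower level, and by the choice of $V$ it contains neither endpoint of the latter, so these are disjoint too. Consequently every symbol $1$ in $(\lambda(T^tx))_t$ begins a word $10^{g-1}2$, and the length of this word determines both the level $n$ and the value of $v_n$ at that time.

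Now let $(x,y),(x',y')$ be as in the statement, and suppose that $y_t=y'_t$ for all large $t$. By Lemma~\ref{lem:assembly}(ii) there is $t_0$ such that $\lambda(T^tx)=\lambda(T^tx')$ for $t\geq t_0$. Since $x\neq x'$, we may assume $x\neq p$. Take $n\geq t_0$ with $x\in K_n$ and $J\subset(-n/2,n/2)$. Let $t>n$ be a time with $T^tx\in F_n$ and $J\subset[t-R_n,t]$. By the previous paragraph $v_n(T^tx)=v_n(T^tx')$. But the elements of $J$ lie in distinct residue classes modulo $n$, so in some coordinate the two sums differ in exactly one term. This is a contradiction.
\end{proof}

\subsection{Properties of the inverse limit}
Distinct points in one fiber of $X'\to X$ are asymptotic, so the construction has to be repeated.

\begin{thm}\label{thm:limit}
Let $(X,T)$ be a zero-dimensional homeomorphism with at most one periodic point.
\begin{enumerate}[(i)]
\item If $h(T)=0$, there is a zero-dimensional thin extension $(Y,S)$ in which every tuple of distinct points satisfies the second condition in \eqref{eq:LY}. It is proximal if $X$ is.
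\item If $X$ is proximal, there is a zero-dimensional proximal thin extension $(Y,S)$ in which no two distinct points are asymptotic for both $S$ and $S^{-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $X_1=X$. Suppose that $X_1\leftarrow\dots\leftarrow X_k$ have been defined, each with a fixed metric. Choose a continuous finite-valued map $\alpha_k$ on $X_k$ whose level sets project to sets of diameter less than $1/k$ in each $X_j$, $j\leq k$. Let $X_{k+1}=X_k'$ be given by Lemma~\ref{lem:tuples} for $\alpha_k$ and $r=k+1$ in case (i), and by Lemma~\ref{lem:checksum} for $\alpha_k$ in case (ii). By Lemmas~\ref{lem:thin} and \ref{lem:assembly}, $X_{k+1}$ again satisfies the hypotheses. The inverse limit $(Y,S)$ is a zero-dimensional thin extension of $X$, and it is proximal if $X$ is.

Regard $\alpha_k$ as a function on $Y$. Let $\beta_k$ be the continuous finite-valued function on $Y$ which reads the entry at time $0$ of the sequence added in passing from $X_k$ to $X_{k+1}$. There is $\delta_k>0$ such that points with different values of $\beta_k$ are at distance at least $\delta_k$.

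Let $z_1,\dots,z_s\in Y$ be distinct. Their projections to some $X_j$ are distinct, so there is $k\geq s$ for which the values $\alpha_k(z_i)$ are pairwise distinct. In case (i), the values $\beta_k(S^tz_i)$ are then pairwise distinct for infinitely many $t>0$. At those times all mutual distances are at least $\delta_k$.

In case (ii), let $s=2$ and suppose that $z_1,z_2$ are asymptotic in both directions. Then $\alpha_k(S^tz_1)\neq\alpha_k(S^tz_2)$ holds for $t=0$ and for only finitely many $t\in\Z$. Hence $\beta_k(S^tz_1)\neq\beta_k(S^tz_2)$ for infinitely many $t>0$, which is impossible for an asymptotic pair.
\end{proof}

\section{A special proximal system}\label{sec:prox}
In this section $(X,T)$ is a zero-dimensional homeomorphism without periodic points, of arbitrary entropy. We move all its invariant measures into one mixing proximal system.

\subsection{Construction of the system $Z$}
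Add to $X$ an isolated point $*$, called the \textit{blank}, and consider the shift on $\Omega=(X\cup\{*\})^\Z$. Let $p$ be the sequence of blanks. A \textit{word} of a subset of $\Omega$ is a finite block occurring in one of its elements.

We define continuous equivariant maps $\phi_k\colon X\to\Omega$ and write $Z_k=\phi_k(X)$. Start with $\phi_0(x)_t=T^tx$, $\W_0=\emptyset$ and $\ell_0=L_0=1$. Step $k\geq 1$ has three parts.
\begin{enumerate}[(1)]
\item Obtain $\W_k$ from $\W_{k-1}$ by adding finitely many words of $Z_{k-1}$ of length at most $k$. By compactness we can do this so that every word of $Z_{k-1}$ of length at most $k$ is, entry by entry, within $1/k$ of a word in $\W_k$ of the same length.
\item Put $\ell_k=\ell_{k-1}+k^2L_{k-1}$. List all words
$$u\,{*}^g\,v\qquad\text{with } u,v\in\W_k\text{ and }\ell_{k-1}\leq g<\ell_k .$$
Concatenate them into one word $w_k$, inserting $\ell_k$ blanks between consecutive ones and at both ends.
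\item Put $L_k=4^kL_{k-1}^2|w_k|$, and let $F_k$ be given by Lemma~\ref{lem:marker} for $K=X$ and $L=L_k$. Obtain $\phi_k(x)$ from $\phi_{k-1}(x)$ by overwriting the interval $[t,t+|w_k|)$ with $w_k$ whenever $T^tx\in F_k$.
\end{enumerate}
Coordinate $t$ is overwritten at step $k$ exactly when $T^tx$ lies in $E_k=\bigcup_{0\leq j<|w_k|}T^jF_k$. For every invariant measure $\mu$ we have
\begin{equation}\label{eq:meas}
\mu(F_k)\geq\frac1{2L_k}\qquad\text{and}\qquad \mu(E_k)\leq\frac{|w_k|}{L_k}=4^{-k}L_{k-1}^{-2}.
\end{equation}
Similarly,
\begin{equation}\label{eq:freq}
\#\{t\in[0,n):T^tx\in E_k\}\leq 2\cdot4^{-k}n\qquad\text{for all }x\in X\text{ and }n\geq L_k.
\end{equation}

Let $X_0$ be the set of $x$ such that each $T^tx$, $t\in\Z$, lies in only finitely many $E_k$, and the forward orbit of $x$ visits $\bigcup_kE_k$ with upper density at most $1/3$. This is an invariant Borel set. By \eqref{eq:meas}, the Borel--Cantelli lemma and the ergodic theorem, it has measure one for every ergodic measure, so it is full.

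For $x\in X_0$ each coordinate of $\phi_k(x)$ is eventually constant in $k$. Denote the limit by $\phi(x)$ and put
$$Z=\overline{\phi(X_0)}.$$
The map $\phi$ is Borel and equivariant. It is also injective. Indeed, for $x,x'\in X_0$ the density condition gives a coordinate $t$ which is never overwritten for either point, so $\phi(x)=\phi(x')$ implies $T^tx=T^tx'$.

\subsection{Properties of $Z$}
\begin{lem}\label{lem:mixing}
The system $Z$ is mixing and contains $p$. For every invariant measure $\mu$ of $X$, the support of $\phi_*\mu$ is $Z$.
\end{lem}
\begin{proof}
Consider the points $x\in F_k\cap X_0$ for which no coordinate in $[0,|w_k|)$ is overwritten after step $k$. By \eqref{eq:meas} they form a set of $\mu$-measure at least
$$\frac1{2L_k}-|w_k|\sum_{n>k}4^{-n}L_k^{-2}\geq\frac1{2L_k}-\frac1{3L_k}>0 .$$
So every $w_k$ occurs in $Z$ with positive $\phi_*\mu$-measure. In particular $p\in Z$.

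Let $U\subset Z$ be open and nonempty, and take $\phi(x)\in U$. There are $N$ and $\varepsilon>0$ such that $U$ contains every $z\in Z$ whose entries on $[-N,N]$ are within $\varepsilon$ of those of $\phi(x)$. For all large $k$ the sequences $\phi(x)$ and $\phi_{k-1}(x)$ agree on $[-N,N]$. By part (1) of the construction there are $k$ and $u\in\W_k$ such that every $z\in Z$ with central word $u$ lies in $U$. Since $u$ occurs in $w_k$, we get $\phi_*\mu(U)>0$.

Let $v$ be chosen in the same way for a second nonempty open set $V$, and enlarge $k$ so that $u,v\in\W_k$. For every $g\geq\ell_{k-1}$ the word $u\,{*}^g\,v$ occurs in some $w_n$ with $n\geq k$, and hence in $Z$. Thus $N(U,V)$ contains all large integers.
\end{proof}

It remains to check that the inserted words produce no further measures. Call a word \textit{$k$-good} if it has at most $2k$ nonblank entries, or if it has the form ${*}^a\,u\,{*}^b$ with $a,b\geq0$ and $u$ a word of $Z_{k-1}$. This property is preserved by taking subwords and by adding blanks at the ends.

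\begin{lem}\label{lem:good}
Every word of $Z$ of length $\ell_k$ is $k$-good.
\end{lem}
\begin{proof}
The $k$-good words of length $\ell_k$ form a closed set. So it suffices to prove the statement for each $Z_n$ with $n\geq k$, which we do by induction on $n$. Consider a window of length $\ell_k$ in $\phi_n(x)$.

Suppose that some coordinate of the window is not overwritten at step $n$. Since $w_n$ begins and ends with $\ell_n\geq\ell_k$ blanks, the window shows a word of $Z_{n-1}$ with blanks at the ends. This is $k$-good, by definition if $n=k$ and by the induction hypothesis if $n>k$.

Otherwise the window lies inside one copy of $w_n$. If $n=k$, it meets at most one of the words $u\,{*}^g\,v$, so it has at most $2k$ nonblank entries. If $n>k$, then $g\geq\ell_k$ in all these words, so the window shows blanks around a subword of a single $u\in\W_n$. Either $u\in\W_k$, and then $|u|\leq k$, or $u$ is a word of some $Z_j$ with $k\leq j<n$, and the induction hypothesis applies.
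\end{proof}

\begin{lem}\label{lem:nonew}
Every ergodic measure $\nu\neq\delta_p$ of $Z$ equals $\phi_*\mu$ for some invariant measure $\mu$ of $X$.
\end{lem}
\begin{proof}
Take a point $z\in Z$ which is generic for $\nu$ and has $z_0\neq *$. Its nonblank entries have density $\theta>0$. Since $\ell_k\geq k^2L_{k-1}$, for large $k$ the number of nonblank entries of $z$ in $[0,\ell_k)$ exceeds both $2k$ and $L_{k-1}$. By Lemma~\ref{lem:good} there are $n_k\geq L_{k-1}$ and $x_k\in X$ such that $z$ and $\phi_{k-1}(x_k)$ agree on $[0,n_k)$. Along a subsequence the measures $\frac1{n_k}\sum_{0\leq t<n_k}\delta_{T^tx_k}$ converge to an invariant measure $\mu$.

Fix $j$. For large $k$, apply \eqref{eq:freq} to the steps $j+1,\dots,k-1$. It shows that $z$ and $\phi_j(x_k)$ differ in at most $4^{-j}n_k$ places of $[0,n_k)$. Let $f$ be a continuous function on $\Omega$ depending only on the coordinates in $[0,m)$. Compare its averages along these two sequences. Since $\phi_j$ is continuous, we obtain in the limit
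$$\Big|\int f\,d\nu-\int f\circ\phi_j\,d\mu\Big|\leq 2m\,4^{-j}\|f\|_\infty .$$
Letting $j\to\infty$ gives $\int f\,d\nu=\int f\circ\phi\,d\mu$. Both $\nu$ and $\phi_*\mu$ are shift-invariant, so they are equal.
\end{proof}

\begin{cor}\label{cor:prox}
The system $Z$ is a mixing proximal homeomorphism of the Cantor set, with the same entropy as $X$. The map $\phi_*$ is a bijection from the invariant measures of $X$ onto the nonatomic invariant measures of $Z$, and all the latter have full support.
\end{cor}
\begin{proof}
Each $\phi_*\mu$ is nonatomic, because $X$ has no periodic points and $\phi$ is injective. Conversely, by Lemma~\ref{lem:nonew} and the ergodic decomposition, each nonatomic invariant measure of $Z$ is carried by the Borel set $\phi(X_0)$. This gives the bijection, and the variational principle gives the equality of entropies. Mixing and full support were proved in Lemma~\ref{lem:mixing}.

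The space $Z$ is zero-dimensional and is the support of a nonatomic measure, so it is a Cantor set. Every minimal set carries an ergodic measure, and the support of every ergodic measure contains $p$. Hence $\{p\}$ is the only minimal set.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Proof of Theorem~\ref{thm:ext}}
By Lemma~\ref{lem:sbp}, $X$ has a zero-dimensional proximal thin extension, which has zero entropy by Lemma~\ref{lem:thin}. Apply Theorem~\ref{thm:limit}(i) to it. The result is a zero-dimensional thin extension of $X$ in which every tuple of distinct points satisfies the second condition in \eqref{eq:LY}. It is proximal, so the first condition holds as well. \qed

\subsection{Solution to Question~\ref{que:1}}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
A completely scrambled system is proximal and has zero entropy by \cite{BHR}. Both properties pass to factors.

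Conversely, let $(X,T)$ be proximal with fixed point $p$, and let $h(T)=0$. A one-point system is a factor of the example following Theorem~\ref{thm:ext}, so assume $X\neq\{p\}$.

Suppose first that $T$ is onto. Passing to the natural extension preserves proximality, entropy, transitivity, weak mixing and mixing, so we may assume that $T$ is a homeomorphism. Lehrer \cite{Lehrer} proved that every nonatomic ergodic automorphism has a minimal, uniquely ergodic, topologically mixing model. Let $(W,R)$ be such a model of an irrational rotation. It has zero entropy and no isolated points.

The product $X\times W$ has zero entropy and an infinite minimal factor, so it has the small boundary property. It has no isolated points. Since $R$ is mixing, the product is transitive, weakly mixing or mixing whenever $X$ is. Let $\widehat X$ be its zero-dimensional thin extension from Lemma~\ref{lem:sbp}, and let $X^*$ be obtained from $\widehat X$ by collapsing the preimage of $\{p\}\times W$ to a point $p^*$.

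The system $X^*$ is a zero-dimensional homeomorphism. As a factor of $\widehat X$ it has zero entropy and the required transitivity properties. It is an extension of $X$ in which $p^*$ is the only preimage of $p$, so it is proximal. It has no isolated points, because $\widehat X$ has none and $p^*$ is a limit point of every other orbit. By Theorem~\ref{thm:ext} and Lemma~\ref{lem:thin}(ii), $X^*$ has an extension with all the stated properties.

Now suppose that $T$ is not onto. Attach to $X$ the one-point compactification of $X\times\{1,2,\dots\}$, identifying the point at infinity with $p$. Extend $T$ by $(x,1)\mapsto x$ and $(x,k+1)\mapsto(x,k)$. The new map is continuous and onto. All its orbits enter $X$, so it is proximal and has zero entropy. It therefore has a completely scrambled extension. The preimage of $X$ in that extension is a completely scrambled subsystem which has $X$ as a factor.
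\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
By Lemmas~\ref{lem:sbp} and \ref{lem:thin}(i) we may assume that $X$ is zero-dimensional. Let $Z$ and $\phi$ be as in Section~\ref{sec:prox}. By Corollary~\ref{cor:prox}, $Z$ is a mixing proximal homeomorphism of the Cantor set with zero entropy. Let $\pi\colon Y\to Z$ be the thin extension given by Theorem~\ref{thm:ext}. By Lemma~\ref{lem:thin}(ii), $Y$ is a mixing homeomorphism of the Cantor set.

Let $\psi$ be $\phi$ followed by the Borel inverse of $\pi$ from Lemma~\ref{lem:thin}(i). It is defined on an invariant full subset of $X$. The claims about measures follow from Corollary~\ref{cor:prox} and Lemma~\ref{lem:thin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
A completely scrambled system has zero entropy, and its only periodic point is its fixed point. So its nontrivial ergodic measures are nonatomic and have zero entropy.

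Conversely, by the Jewett--Krieger theorem \cite{Krieger72}, a nonatomic ergodic automorphism is isomorphic to the unique invariant measure of a minimal homeomorphism of the Cantor set. If the automorphism has zero entropy then so does this homeomorphism, and Theorem~\ref{thm:measures} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bilateral}}
In the proof of Theorem~\ref{thm:ext}, use part (ii) of Theorem~\ref{thm:limit} in place of part (i). In the resulting thin extension, every pair of distinct points is proximal in both directions of time and fails to be asymptotic in at least one. So the extension is bilaterally scrambled. The proofs of Theorem~\ref{thm:measures} and of the existence part of Corollary~\ref{cor:model} use zero entropy only in order to apply Theorem~\ref{thm:ext}. They therefore go through with this version in its place. \qed

\begin{thebibliography}{99}
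\bibitem{AK} E. Akin and S. Kolyada, \textit{Li-Yorke sensitivity}, Nonlinearity \textbf{16} (2003), 1421--1433.
\bibitem{BHR} F. Blanchard, B. Host and S. Ruette, \textit{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 671--686.
\bibitem{BHS} F. Blanchard, W. Huang and L. Snoha, \textit{Topological size of scrambled sets}, Colloq. Math. \textbf{110} (2008), 293--361.
\bibitem{BKO} J. P. Boro\'nski, J. Kupka and P. Oprocha, \textit{Mixing completely scrambled system exists}, arXiv:1609.01631.
\bibitem{DL} T. Downarowicz and Y. Lacroix, \textit{Topological entropy zero and asymptotic pairs}, Israel J. Math. \textbf{189} (2012), 323--336.
\bibitem{FHLO} M. Fory\'s, W. Huang, J. Li and P. Oprocha, \textit{Invariant scrambled sets, uniform rigidity and weak mixing}, Israel J. Math. \textbf{211} (2016), 447--472.
\bibitem{Hochman} M. Hochman, \textit{On notions of determinism in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 119--140.
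\bibitem{HY} W. Huang and X. Ye, \textit{Homeomorphisms with the whole compacta being scrambled sets}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 77--91.
\bibitem{Krieger72} W. Krieger, \textit{On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II (1972), 327--346.
\bibitem{Krieger} W. Krieger, \textit{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.
\bibitem{Kulesza} J. Kulesza, \textit{Zero-dimensional covers of finite dimensional dynamical systems}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 939--950.
\bibitem{Lehrer} E. Lehrer, \textit{Topological mixing and uniquely ergodic systems}, Israel J. Math. \textbf{57} (1987), 239--255.
\bibitem{LiYe} J. Li and X. Ye, \textit{Recent development of chaos theory in topological dynamics}, arXiv:1503.06425.
\bibitem{LY} T. Y. Li and J. A. Yorke, \textit{Period three implies chaos}, Amer. Math. Monthly \textbf{82} (1975), 985--992.
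\bibitem{LSY} Z. Lian, S. Shao and X. Ye, \textit{Weakly mixing, proximal topological models for ergodic systems and applications}, arXiv:1407.1978.
\bibitem{LinYe} Z. Lin and X. Ye, \textit{Completely Li-Yorke chaotic homeomorphisms with positive entropy}, arXiv:2410.04069.
\bibitem{Lin95} E. Lindenstrauss, \textit{Lowering topological entropy}, J. Anal. Math. \textbf{67} (1995), 231--267.
\bibitem{Lin99} E. Lindenstrauss, \textit{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.
\bibitem{Marcus} B. Marcus, \textit{The horocycle flow is mixing of all degrees}, Invent. Math. \textbf{46} (1978), 201--209.
\bibitem{OW} D. Ornstein and B. Weiss, \textit{Every transformation is bilaterally deterministic}, Israel J. Math. \textbf{21} (1975), 154--158.
\bibitem{Shim} T. Shimomura, \textit{The construction of a completely scrambled system by graph covers}, arXiv:1509.05535.
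\bibitem{Weiss} B. Weiss, \textit{Multiple recurrence and doubly minimal systems}, Contemp. Math. \textbf{215} (1998), 189--196.
\bibitem{Xiong} J. Xiong, \textit{Chaos in a topologically transitive system}, Sci. China Ser. A \textbf{48} (2005), 929--939.
\end{thebibliography}

\end{document}
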